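\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\er}{\mathbb R}
\newcommand{\en}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ha}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title{The 3.2 intersection property and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Banach spaces in which any three mutually intersecting balls have a common point. We show that such a space may fail the approximation property, even if it is a separable Banach lattice. In fact, the $\ell_\infty$-sum of the finite-dimensional spaces obtained from the real line by alternating $\ell_p$-sums and $\ell_q$-sums fails the compact approximation property whenever $p\ne q$. We also find, up to an absolute factor, the best constant with which $\ell_2^n$ is complemented in a space built by $d$ layers of $\ell_1$-sums and $\ell_\infty$-sums. It is the square root of the $(d-1)$-times iterated logarithm of $n$.
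\end{abstract}
\maketitle

\section{Introduction}

A real Banach space $X$ has the \emph{$n.2$ intersection property} if any $n$ mutually intersecting closed balls in $X$ have a common point. It has the \emph{approximation property} if the identity of $X$ can be approximated, uniformly on each compact set, by operators of finite rank. If compact operators are allowed instead, we speak of the \emph{compact approximation property}.

For $n\ge4$ the $n.2$ intersection property is well understood. By a theorem of J.~Lindenstrauss \cite{Lin} it characterizes the spaces whose dual is isometric to some $L^1(\mu)$. A separable space of this kind is the closure of an increasing union of $1$-complemented copies of the spaces $\ell_\infty^k$, see \cite{LL,MP}. All preduals of $L^1$ spaces have the approximation property and the Dunford-Pettis property.

The case $n=3$, first studied by O.~Hanner \cite{Han}, is different. The 3.2 intersection property is shared by $L^1$ spaces and their preduals \cite{Lin}, it is stable under $\ell_1$-sums and $\ell_\infty$-sums, and a space has it if and only if its dual does \cite{Lima}. A.~B.~Hansen and \AA.~Lima \cite{HL} proved that in finite dimension there are no examples beyond the obvious ones. These are the \emph{Hanner spaces}, obtained from $\er$ by repeated use of $\oplus_1$ and $\oplus_\infty$.

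In infinite dimension no description is known. One may hope that a separable space with the 3.2 intersection property is exhausted by $1$-complemented Hanner subspaces, or at least that it can be assembled from $L^1$ spaces and their preduals by taking sums and spaces of vector-valued functions. Any such description would give a positive answer to the following question, which to our knowledge has remained open:
\begin{center}
\emph{Does the 3.2 intersection property imply the approximation property?}
\end{center}

Our main result is that it does not. The counterexample is quite explicit. If
$$H_0=\er,\qquad H_{k+1}=(H_k\oplus_\infty H_k)\oplus_1(H_k\oplus_\infty H_k),$$
then $\left(\bigoplus_k H_k\right)_{\ell_\infty}$ fails even the compact approximation property. The same holds with any two distinct exponents in place of $1$ and $\infty$ (Theorem~\ref{t:main}). A separable example is given in Example~\ref{ex:sep}. Thus the Hansen-Lima theorem has no extension of either of the two kinds just mentioned. We do not obtain a classification of the infinite-dimensional spaces.

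The proof uses the trace method of P.~Enflo \cite{Enf}, in the form given to it by A.~Szankowski in his construction of a Banach lattice without the approximation property (\cite{Sza}, see also \cite[Section 1.g]{LT2}). From there we take the idea of flipping one binary digit and of estimating the resulting change of the trace by means of a partition. Szankowski's norm is built by combining many norms of one and the same function, and this operation leads out of the class of Hanner spaces. The new ingredient is a way to produce the partitions using nothing but direct sums.

Our second result is quantitative and concerns the Dunford-Pettis property. It measures how many layers of sums are needed before Euclidean subspaces become complemented. Let $\lambda_d(n)$ be the best constant with which the identity of $\ell_2^n$ factors through a Hanner space with $d$ layers. It is classical that $\lambda_1(n)$ is of order $\sqrt n$. T.~Figiel, J.~Lindenstrauss and V.~Milman \cite{FLM} showed that $\lambda_2(n)\le C\sqrt{\log n}$, and J.~Bourgain \cite{Bou} proved that this is sharp. The results of \cite{FLM} also give a bounded constant once $d$ is of order $\log n$. P.~Casazza and N.~Kalton \cite[Section 2]{CK} proved an inductive lower estimate which implies that $\lambda_d(n)\to\infty$ for each fixed $d$. As they observe, it is not optimal: for $d=2$ it gives $(\log n)^{1/4}$. We show in Theorem~\ref{t:eucl} that
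$$\lambda_d(n)\ \mbox{ is of order }\ \sqrt{\underbrace{\log\cdots\log}_{d-1}n},$$
with constants independent of both $n$ and $d$. So the constant becomes bounded after $\log^*n+O(1)$ layers, and not earlier.

The material is arranged in the following way.

Section~\ref{s:pre} recalls the elementary facts on medians, iterated sums and Gaussian vectors that we need.

In Section~\ref{s:norms} we introduce a family of mixed norms governed by a matrix and iterate them.

Section~\ref{s:ap} uses these norms to prove the main theorem.

Section~\ref{s:eucl} is concerned with the constants $\lambda_d(n)$. It does not depend on the two preceding sections.

In Section~\ref{s:example} both results are combined into one separable example.

We close with several questions that we were not able to answer.

\section{Preliminaries}\label{s:pre}

All Banach spaces are real and all operators are bounded and linear. Finite sets carry the uniform probability, and $\langle f,g\rangle=\E fg$. The letters $C,C',\dots$ stand for absolute constants whose values may change from line to line.

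\subsection{Balls and medians}
Given $x_1,x_2,x_3\in X$ and $z\in X$, set
$$e_{ij}(z)=\|x_i-z\|+\|z-x_j\|-\|x_i-x_j\|\ge0,\qquad e(z)=\frac12\sum_{i<j}e_{ij}(z).$$
We call $e(z)$ the \emph{defect} of $z$ with respect to the triple, and we call $z$ a \emph{median} of the triple if $e(z)=0$. The next lemma is essentially known (cf.\ \cite{Lin,Lima}). We include the short proof.

\begin{lemma}\label{l:median}
The following conditions on a Banach space $X$ are equivalent:
\begin{itemize}
\item[(i)] $X$ has the 3.2 intersection property.
\item[(ii)] Each triple in $X$ has a median.
\item[(iii)] Each triple in $X$ admits points of arbitrarily small defect.
\end{itemize}
\end{lemma}

\begin{proof}
(i) $\Rightarrow$ (ii) There are $\rho_i\ge0$ with $\rho_i+\rho_j=\|x_i-x_j\|$ for $i\ne j$. A common point of the balls $B(x_i,\rho_i)$ is a median.

(ii) $\Rightarrow$ (i) Let the balls $B(x_i,r_i)$ be mutually intersecting, let $z$ be a median of their centers and put $\rho_i=\|x_i-z\|$. Then $r_i+r_j\ge\rho_i+\rho_j$ for $i\ne j$. If $r_i\ge\rho_i$ for all $i$, then $z$ lies in all three balls. If, say, $r_1<\rho_1$, we move $z$ by the distance $\rho_1-r_1$ towards $x_1$. The new point lies in the first ball, and its distance to $x_j$, $j\ne1$, is at most $\rho_j+\rho_1-r_1\le r_j$.

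(iii) $\Rightarrow$ (ii) Suppose $e(z)>0$. We may assume that $e_{12}(z)\ge\frac23e(z)$. Put $\delta=e(z)/12$ and find $z'$ of defect less than $\delta$ with respect to the triple $x_1,x_2,z$. This means that
$$\|z'-x_1\|+\|z'-x_2\|+\|z'-z\|<\|z-x_1\|+\|z-x_2\|-\tfrac12e_{12}(z)+\delta.$$
By the triangle inequality,
$$e(z')\le e(z)-\tfrac12e_{12}(z)+\delta\le\tfrac34e(z),\qquad
\|z'-z\|\le\tfrac12e_{12}(z)+\delta\le2e(z).$$
Repeating this step we obtain a Cauchy sequence whose limit is a median.

The implication (ii) $\Rightarrow$ (iii) is trivial.
\end{proof}

In a sum $X\oplus_1Y$ medians can be taken coordinatewise, and in an $\ell_\infty$-sum balls are products of balls. Hence all Hanner spaces, and all $\ell_\infty$-sums of them, have the 3.2 intersection property.

\subsection{Iterated sums}
Let $1\le p<q\le\infty$. By a \emph{$(p,q)$-space} we mean a space isometric to one obtained from $\er$ by finitely many operations $\oplus_p$ and $\oplus_q$. So Hanner spaces are the $(1,\infty)$-spaces. Set
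$$H_0=\er,\qquad H_{k+1}=\ell_p^2(\ell_q^2(H_k)),\qquad Z_{p,q}=\Big(\bigoplus_{k\ge0}H_k\Big)_{\ell_\infty}.$$
With the coordinatewise order $Z_{p,q}$ is a Banach lattice.

\begin{lemma}\label{l:univ}
The $\ell_\infty$-sum of any sequence of $(p,q)$-spaces is isometric to a $1$-complemented subspace of $Z_{p,q}$.
\end{lemma}

\begin{proof}
The spaces $H_k$, $H_k\oplus_pH_k$ and $H_k\oplus_qH_k$ are $1$-complemented in $H_{k+1}$. By induction, each $(p,q)$-space is isometric to a $1$-complemented subspace of $H_k$ for all large $k$. It remains to use different indices $k$ for different members of the sequence.
\end{proof}

\subsection{Gaussian estimates}
Let $g$ be a standard Gaussian vector in $\ell_2^n$. The Euclidean norm is denoted by $|\cdot|$. For an operator $S:\ell_2^n\to X$ we put $\ell(S)=\E\|Sg\|$. Then $\ell(S)\le\sqrt n\|S\|$, and $\ell(SQ)\le\ell(S)$ for each orthogonal projection $Q$. If $X$ is a Hilbert space, the Hilbert-Schmidt norm of $S$ is at most $\sqrt{\pi/2}\,\ell(S)$. Further, $\E|g|\ge n/\sqrt{n+1}$.

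If $F_1,\dots,F_r$ are $1$-Lipschitz functions on $\ell_2^n$, Gaussian concentration (see \cite[Sections 2.5 and 5.4]{BLM}) gives
\begin{equation}\label{eq:max}
\E\max_jF_j(g)\le\max_j\E F_j(g)+\sqrt{2\log r}.
\end{equation}
Let $\Gamma:\ell_2^m\to\ell_2^n$ be a matrix with independent standard Gaussian entries. Chevet's inequality, with the constants of \cite{Gor}, says that $\E\|S\Gamma\|\le\ell(S)+\sqrt m\|S\|$. By the Gaussian Poincar\'e inequality \cite[Section 3.7]{BLM}, the variance of $\|S\Gamma\|$ is at most $\|S\|^2$. Thus
\begin{equation}\label{eq:chevet}
\big(\E\|S\Gamma\|^2\big)^{1/2}\le\ell(S)+2\sqrt m\|S\|.
\end{equation}

The last fact is taken from the proof of \cite[Lemma 2.3]{CK}.

\begin{lemma}\label{l:DR}
Let $n\ge3$ and $S:\ell_2^n\to X$. There is an orthogonal projection $Q$ on $\ell_2^n$ with $\dim\ker Q\le\sqrt n$ and $\|SQ\|\le C\ell(S)/\sqrt{\log n}$.
\end{lemma}

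\begin{proof}
Choose an orthonormal basis $(e_i)$ such that $\|Se_i\|$ is the norm of $S$ restricted to $\{e_1,\dots,e_{i-1}\}^\perp$. Put $k=\lceil\sqrt n\rceil$ and let $Q$ be the projection onto $\{e_1,\dots,e_{k-1}\}^\perp$. By the symmetry of the coordinates $g_i$ of $g$ in this basis,
$$\ell(S)\ge\E\max_{i\le k}|g_i|\|Se_i\|\ge\|SQ\|\,\E\max_{i\le k}|g_i|\ge C^{-1}\sqrt{\log k}\,\|SQ\|.\qedhere$$
\end{proof}

\section{Mixed norms governed by a matrix}\label{s:norms}

Throughout this section and the next one we fix $1\le p<q\le\infty$ and write
$$\alpha=\frac1p,\qquad\beta=\frac1q,\qquad\gamma=\alpha-\beta>0.$$
We begin with a single block of binary digits. Afterwards we link infinitely many blocks so that each of them governs the norm on the preceding one.

Let $K,b\in\en$, let $G$ be the group $\mathbb Z_2^b$ and let $\Omega=G^K\times G^K$. A point $(v,y)\in\Omega$ consists of $2Kb$ binary digits. We order them so that the digits of $v$ precede the digits of $y$. For a $K\times K$ matrix $W$ with entries $0$ and $1$ and for $f:\Omega\to\er$ we set
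$$\|f\|_W=\Big\|\,\|f(v,u+Wv)\|_{L^q(dv)}\Big\|_{L^p(du)},$$
where $u$ and $v$ run through $G^K$. The norm $\|f\|_W^*$ is defined in the same way with the conjugate exponents $q'$ and $p'$. Since $(v,u)\mapsto(v,u+Wv)$ is a bijection of $\Omega$, we have
\begin{equation}\label{eq:block}
\E|fg|\le\|f\|_W\|g\|_W^*,\qquad\|f\|_{L^p}\le\|f\|_W,\qquad\|\one\|_W=\|\one\|_W^*=1.
\end{equation}

The following lemma exhibits sets which do not feel the matrix at all, and sets which feel exactly one of its entries.

\begin{lemma}\label{l:block}
\begin{itemize}
\item[(i)] Let $D\subset\Omega$ be defined by prescribing the first $s$ digits. Then $\|\one_D\|_W$ and $\|\one_D\|_W^*$ depend neither on $W$ nor on the prescribed values, and their product is $2^{-s}$. If $D$ is a singleton, then $\|\one_D\|_W^*\le2^{-Kb(1-\beta)}$.
\item[(ii)] Let $i,j\le K$ and let $F\subset\Omega$ be defined by prescribing $y_i$ and all $v_k$ with $k\ne j$. Then $\|\one_F\|_W$ and $\|\one_F\|_W^*$ depend on $W$ only through the entry $W_{ij}$. If $W_{ij}=0$ and $W'_{ij}=1$, then
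$$\|\one_F\|_W\,\|\one_F\|_{W'}^*=2^{-\gamma b}\,\pr(F).$$
\end{itemize}
\end{lemma}

\begin{proof}
For a nonempty set $A\subset\Omega$ consider the sections $A_u=\{v:(v,u+Wv)\in A\}$. Suppose that $A_u\neq\emptyset$ with probability $a$ and that all the nonempty sections have the same measure $c$. Then
$$\|\one_A\|_W=a^\alpha c^\beta,\qquad\|\one_A\|_W^*=a^{1-\alpha}c^{1-\beta}.$$

(i) If $s\le Kb$, only digits of $v$ are prescribed, so $a=1$ and $c=2^{-s}$. If $s>Kb$, then the whole of $v$ is prescribed, together with $s-Kb$ digits of $u+Wv$. So $a=2^{-(s-Kb)}$ and $c=2^{-Kb}$.

(ii) We have $y_i=u_i+W_{ij}v_j+\sum_{k\ne j}W_{ik}v_k$ and the last sum is prescribed. If $W_{ij}=0$, the condition on $y_i$ determines $u_i$ and leaves $v_j$ free. So $a=2^{-b}$ and $c=2^{-(K-1)b}$. If $W_{ij}=1$, then for each $u$ it determines $v_j$, so $a=1$ and $c=2^{-Kb}$. The product in question is therefore
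$$2^{-b\alpha-(K-1)b\beta}\cdot2^{-Kb(1-\beta)}=2^{-\gamma b}\,2^{-Kb},$$
and $\pr(F)=2^{-Kb}$.
\end{proof}

The point is that the matrix has $K^2$ entries, while the block has only $2Kb$ digits. So the digits of a much longer block can be stored in the matrix. Put
$$K_n=2^n,\qquad b_n=\lceil3n/\gamma\rceil,\qquad m_n=2K_nb_n,$$
and let $\Omega_n$ be the block with parameters $K_n,b_n$. It has $m_n$ digits. Fix $n_0\in\en$ such that $2m_{n+1}\le K_n^2$ for $n\ge n_0$. Then
\begin{equation}\label{eq:sum}
m_{n+1}2^{-\gamma b_n}\le2^{-n-1},\qquad n\ge n_0.
\end{equation}
For $n\ge n_0$ choose an injection
$$\pi_n:\{1,\dots,m_{n+1}\}\times\{0,1\}\to\{1,\dots,K_n\}^2.$$
For $\omega\in\Omega_{n+1}$ let $W_n(\omega)$ be the matrix whose entry at the position $\pi_n(s,\sigma)$ is $1$ if the $s$-th digit of $\omega$ equals $\sigma$, and all of whose other entries are $0$.

Let $N\ge n_0$ and let $f$ be a function on $\Omega_{n_0}\times\dots\times\Omega_N$. We eliminate the variables one by one, setting $f_{n_0}=|f|$ and
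\begin{equation}\label{eq:rec}
f_{n+1}(\omega_{n+1},\dots,\omega_N)=\|f_n(\,\cdot\,,\omega_{n+1},\dots,\omega_N)\|_{W_n(\omega_{n+1})},\qquad n_0\le n<N.
\end{equation}
Finally, put $\|f\|_N=\|f_N\|_{L^p(\Omega_N)}$, and denote by $Y_N$ the resulting normed space. The norm $\|f\|_N^*$ is defined analogously, using the starred norms in \eqref{eq:rec} and $L^{p'}(\Omega_N)$ at the end. Both norms are monotone functions of $|f|$ and take the value $1$ at $\one$. By \eqref{eq:block} and induction,
\begin{equation}\label{eq:holder}
|\langle f,g\rangle|\le\|f\|_N\|g\|_N^*.
\end{equation}
Let $R_N$ denote averaging over all the variables $\omega_n$ with $n>N$.

\begin{lemma}\label{l:YN}
Each $Y_N$ is a $(p,q)$-space. Moreover, $\|R_Nf\|_N\le\|f\|_{N+1}$ for every $f\in Y_{N+1}$.
\end{lemma}

\begin{proof}
By induction on $n$ we have
$$f_n(\omega_n,\dots,\omega_N)=\nu_{\omega_n}\big(f(\,\cdot\,,\omega_n,\dots,\omega_N)\big),$$
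where $\nu_{\omega_n}$ is a norm on the functions of the variables preceding $\omega_n$, which depends only on $\omega_n$ and defines a $(p,q)$-space. Indeed, up to positive scalar factors, $\nu_{\omega_{n+1}}$ is an $\ell_p$-sum of $\ell_q$-sums of the norms $\nu_{\omega_n}$, each of them being used once. One more $\ell_p$-sum gives $Y_N$.

If $f\in Y_{N+1}$, the triangle inequality for $\nu_{\omega_N}$ yields
$(R_Nf)_N(\omega_N)\le\E_{\omega_{N+1}}f_N(\omega_N,\omega_{N+1})$. Hence, using the second inequality in \eqref{eq:block},
$$\|R_Nf\|_N\le\|f_N\|_{L^p(\Omega_N\times\Omega_{N+1})}\le\|f\|_{N+1}.\qedhere$$
\end{proof}

Now let $\Delta=\prod_{n\ge n_0}\Omega_n$, with the product probability. We identify $\Delta$ with $\{0,1\}^{\en}$ by listing the digits block after block. Let $\mathcal S$ be the space of functions on $\Delta$ which depend on finitely many digits. For $f\in\mathcal S$ set
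$$\|f\|=\lim_N\|f\|_N=\sup_N\|R_Nf\|_N,\qquad\|f\|^*=\limsup_N\|f\|_N^*.$$
The second equality follows from Lemma~\ref{l:YN}. Both quantities are monotone functions of $|f|$, and $\|\one\|=\|\one\|^*=1$.

Let $\mathcal A_t$ be the partition of $\Delta$ according to the first $t$ digits, and let $\tau_t:\Delta\to\Delta$ change the $t$-th digit. Everything we need about the two norms is contained in the next proposition.

\begin{prop}\label{p:key}
\begin{itemize}
\item[(i)] Suppose that the $t$-th digit belongs to the block $\Omega_{n+1}$, where $n\ge n_0$. Then there is a partition $\mathcal P_t$ of $\Delta$ into unions of members of $\mathcal A_t$ such that
$$\|\one_{\tau_tA}\|\,\|\one_A\|^*=2^{-\gamma b_n}\,\pr(A),\qquad A\in\mathcal P_t.$$
\item[(ii)] $\max\{\|\one_a\|^*:a\in\mathcal A_t\}\to0$ as $t\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let our digit be the $s$-th one of $\Omega_{n+1}$. Take a set $D\subset\Omega_{n+1}$ defined by prescribing the first $s$ digits. Let $\sigma$ be the value prescribed for the $s$-th digit, and let $D'$ be obtained from $D$ by changing this value. Put $(i,j)=\pi_n(s,\sigma)$ and let $F\subset\Omega_n$ be one of the sets from Lemma~\ref{l:block}(ii) for this pair. For fixed $D$ the sets $F$ form a partition of $\Omega_n$. So the sets
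$$A=\{\omega\in\Delta:\omega_n\in F,\ \omega_{n+1}\in D\}$$
form a partition $\mathcal P_t$ of $\Delta$, and they depend on the first $t$ digits only.

The entry $(i,j)$ of $W_n(\omega_{n+1})$ equals $1$ on $D$ and $0$ on $D'$. Let $N\ge n+2$ and apply \eqref{eq:rec} to $f=\one_{\tau_tA}=\one_F(\omega_n)\one_{D'}(\omega_{n+1})$. Since $f$ does not depend on the earlier blocks, $f_n=f$. By Lemma~\ref{l:block}(ii), $f_{n+1}=c\,\one_{D'}$, where $c$ is the common value of $\|\one_F\|_W$ for the matrices with $W_{ij}=0$. By Lemma~\ref{l:block}(i), $f_{n+2}$ is the constant $cd$, where $d$ is the common value of all the norms $\|\one_{D'}\|_W$. Hence $\|f\|_N=cd$.

In the same way $\|\one_A\|_N^*=c^*d^*$, where $c^*=\|\one_F\|_{W'}^*$ with $W'_{ij}=1$ and $d^*=\|\one_D\|_W^*$. By Lemma~\ref{l:block} we have $cc^*=2^{-\gamma b_n}\pr(F)$ and $dd^*=\pr(D)$, as required.

(ii) If the first $t$ digits include the whole block $\Omega_n$, then each $a\in\mathcal A_t$ is contained in a set on which $\omega_n$ is constant. By Lemma~\ref{l:block}(i) and the same computation, $\|\one_a\|^*\le2^{-K_nb_n(1-\beta)}$. This tends to $0$ because $\beta<1$.
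\end{proof}

\section{Failure of the approximation property}\label{s:ap}

We are ready for the main theorem. It is stated in a form which will allow us to pass to separable subspaces later.

\begin{thm}\label{t:main}
Let $1\le p<q\le\infty$. There is a separable subspace $X_0\subset Z_{p,q}$ such that every closed subspace $X$ with $X_0\subset X\subset Z_{p,q}$ fails the compact approximation property.

In particular, $Z_{1,\infty}$ has the 3.2 intersection property and fails the approximation property.
\end{thm}

\begin{proof}
By Lemmata~\ref{l:univ} and~\ref{l:YN} we may regard $Y=\big(\bigoplus_{N\ge n_0}Y_N\big)_{\ell_\infty}$ as a subspace of $Z_{p,q}$, with a norm-one projection $P$ onto $Y$. Define $J:\mathcal S\to Y$ by $Jf=(R_Nf)_N$. Then $J$ is linear and $\|Jf\|=\|f\|$. Set $X_0=J(\mathcal S)$.

Fix a free ultrafilter $\mathcal U$ on $\en$ and put
$$[z,g]=\lim_{N\to\mathcal U}\langle(Pz)_N,g\rangle,\qquad z\in Z_{p,q},\ g\in\mathcal S.$$
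This is a bilinear form. In view of \eqref{eq:holder} it satisfies
\begin{equation}\label{eq:form}
|[z,g]|\le\|z\|\|g\|^*,\qquad[Jf,g]=\langle f,g\rangle.
\end{equation}

Let $X$ be a closed subspace containing $X_0$. For an operator $T:X\to X$ and $t\in\en$ define
$$\theta_t(T)=\sum_{a\in\mathcal A_t}[TJ\one_a,\one_a].$$
By \eqref{eq:form}, $\theta_t(I)=1$. If $\ep=(\ep_a)_{a\in\mathcal A_t}$ are independent random signs and $h_\ep=\sum_a\ep_a\one_a$, then $\|h_\ep\|=\|h_\ep\|^*=1$ and
\begin{equation}\label{eq:theta}
\theta_t(T)=\E_\ep[TJh_\ep,h_\ep].
\end{equation}
The rest of the proof is divided into three steps.

\medskip

{\sc Step 1.} If the $t$-th digit belongs to $\Omega_{n+1}$, $n\ge n_0$, then there is a finite set $M_t$ of unit vectors in $X_0$ such that for every operator $T$
$$|\theta_{t-1}(T)-\theta_t(T)|\le2^{-\gamma b_n}\max_{z\in M_t}\|Tz\|.$$

\smallskip

Write $\tau=\tau_t$. The members of $\mathcal A_{t-1}$ are the sets $a\cup\tau a$ with $a\in\mathcal A_t$. Therefore
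$$\theta_{t-1}(T)-\theta_t(T)=\sum_{a\in\mathcal A_t}[TJ\one_{\tau a},\one_a]=\sum_{A\in\mathcal P_t}\E_\ep[TJf_{A,\ep},g_{A,\ep}],$$
where $\mathcal P_t$ is given by Proposition~\ref{p:key} and
$$f_{A,\ep}=\sum_{a\subset A}\ep_a\one_{\tau a},\qquad g_{A,\ep}=\sum_{a\subset A}\ep_a\one_a.$$
We have $|f_{A,\ep}|=\one_{\tau A}$ and $|g_{A,\ep}|=\one_A$. Let $M_t$ consist of all the vectors $Jf_{A,\ep}/\|\one_{\tau A}\|$. By \eqref{eq:form} and Proposition~\ref{p:key}(i),
$$|\theta_{t-1}(T)-\theta_t(T)|\le\max_{z\in M_t}\|Tz\|\sum_{A\in\mathcal P_t}\|\one_{\tau A}\|\|\one_A\|^*=2^{-\gamma b_n}\max_{z\in M_t}\|Tz\|.$$

\medskip

{\sc Step 2.} There is a compact set $M\subset X_0$ such that $|\theta_t(T)|\le2\sup_{z\in M}\|Tz\|$ for every operator $T$ and every $t\ge t_0:=m_{n_0}$.

\smallskip

Let $M$ consist of $0$, of the finitely many vectors $Jh_\ep$ corresponding to $t=t_0$, and of the sets $\frac1nM_t$, where $n\ge n_0$ and $t$ runs through the digits of $\Omega_{n+1}$. Then $M$ is a null sequence together with its limit, so it is compact. By \eqref{eq:theta}, $|\theta_{t_0}(T)|\le\sup_M\|Tz\|$. Using Step~1 and \eqref{eq:sum} we get
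$$|\theta_t(T)|\le\Big(1+\sum_{n\ge n_0}n\,m_{n+1}2^{-\gamma b_n}\Big)\sup_{z\in M}\|Tz\|\le2\sup_{z\in M}\|Tz\|.$$

\medskip

{\sc Step 3.} If $T$ is compact, then $\theta_t(T)\to0$.

\smallskip

Fix $z\in X$. For a suitable choice of signs, $\sum_{a\in\mathcal A_t}|[z,\one_a]|=[z,h_\ep]\le\|z\|$. Hence
$$\E_\ep|[z,h_\ep]|\le\Big(\sum_{a\in\mathcal A_t}[z,\one_a]^2\Big)^{1/2}\le\|z\|\max_{a\in\mathcal A_t}\big(\|\one_a\|^*\big)^{1/2},$$
which tends to $0$ by Proposition~\ref{p:key}(ii). Given $\eta>0$, let $\mathcal N$ be a finite $\eta$-net in $T(B_X)$. By \eqref{eq:theta},
$$|\theta_t(T)|\le\eta+\sum_{z\in\mathcal N}\E_\ep|[z,h_\ep]|,$$
so $\limsup_t|\theta_t(T)|\le\eta$.

\medskip

Now let $T:X\to X$ be any compact operator. By Steps~3 and~2,
$$1=\lim_t\theta_t(I-T)\le2\sup_{z\in M}\|z-Tz\|.$$
Thus $X$ fails the compact approximation property. The last assertion of the theorem follows from the remark after Lemma~\ref{l:median}.
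\end{proof}

\begin{remark}
The closure of $X_0$ is isometric to the completion of $(\mathcal S,\|\cdot\|)$. This is a $p$-convex and $q$-concave Banach lattice, because each $Y_N$ is such with both constants equal to $1$. For $1<p<q<\infty$ we thus recover Szankowski's theorem \cite{Sza} that a superreflexive Banach lattice can fail the approximation property.
\end{remark}

\section{Measuring complementation of Euclidean spaces}\label{s:eucl}

In this section we compute the order of the constants $\lambda_d(n)$. Let us first define them precisely.

Let $\Ha_0=\{\er\}$ and let $\Ha_{d+1}$ consist of the spaces isometric to a finite $\ell_1$-sum or to a finite $\ell_\infty$-sum of members of $\Ha_d$. Sums with one summand are allowed, so the classes increase. Their union is the class of Hanner spaces, and each of them is closed under taking duals. For $d,n\ge1$ set
$$\lambda_d(n)=\inf\{\|S\|\|T\|:E\in\Ha_d,\ S:\ell_2^n\to E,\ T:E\to\ell_2^n,\ TS=I\}.$$
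This quantity is at least $1$. It is non-decreasing in $n$ and non-increasing in $d$. We will repeatedly use the fact that, by passing to adjoints, we may decide whether the outermost sum in $E$ is an $\ell_1$-sum or an $\ell_\infty$-sum.

For $d=1$ we have
\begin{equation}\label{eq:one}
\sqrt{2n/\pi}\le\lambda_1(n)\le\sqrt n.
\end{equation}
The upper estimate is given by $E=\ell_1^n$. For the lower one let $E=\ell_1^k$ and let $s_j$ be the rows of $S$. Then $n=\tr TS\le\|T\|\sum_j|s_j|=\sqrt{\pi/2}\,\|T\|\ell(S)\le\sqrt{\pi n/2}\,\|T\|\|S\|$.

Put $\Log_0n=n$ and $\Log_{k+1}n=\max\{1,\log(\Log_kn)\}$, and let $\log^*n$ be the least $k$ with $\Log_kn=1$.

\begin{thm}\label{t:eucl}
There is an absolute constant $C$ such that for all $d,n\ge1$
$$C^{-1}\sqrt{\Log_{d-1}n}\le\lambda_d(n)\le C\sqrt{\Log_{d-1}n}.$$
\end{thm}

The theorem will follow from the next proposition, which says that one more layer replaces the dimension by its logarithm. It is essential that the factors in it can be made close to $1$, since their number is not bounded.

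\begin{prop}\label{p:step}
Let $d\ge1$ and $n\ge3$. Then
\begin{itemize}
\item[(i)] $\lambda_{d+1}(n)\le\big(1+3\sqrt{(\log n)/m}\,\big)\lambda_d(m)$ for every $m\ge1$,
\item[(ii)] $\lambda_d(m)\le\big(1+C\sqrt{m/\log n}\,\big)\lambda_{d+1}(n)$ whenever $1\le m\le\log n$.
\end{itemize}
\end{prop}

The proof of (ii) follows the scheme of \cite[Lemma 2.3 and Proposition 2.4]{CK}, with their Lemma~2.2 replaced by an averaging argument which loses no constant. The idea of letting the two kinds of sums exchange their roles in successive applications of (i) is borrowed from the random selection protocols of \cite{GGL,SV}, where the function $\log^*$ appears as well. We need the following simple lemma.

\begin{lemma}\label{l:trace}
Let $d\ge1$, $E\in\Ha_d$, $A:\ell_2^m\to E$ and $B:E\to\ell_2^m$. Then
$$\lambda_d(m)\tr(BA)\le m\|A\|\|B\|.$$
\end{lemma}

\begin{proof}
We may assume that $\tr(BA)>0$ and that $E$ is an $\ell_1$-sum of members of $\Ha_{d-1}$. Let $\Sigma$ be the group of signed permutation matrices of order $m$. The $\ell_1$-sum of copies of $E$ indexed by $\Sigma$ still belongs to $\Ha_d$. The operators
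$$Sx=\big(|\Sigma|^{-1}AUx\big)_{U\in\Sigma},\qquad T(z_U)_{U\in\Sigma}=\sum_UU^{-1}Bz_U$$
satisfy $\|S\|\le\|A\|$, $\|T\|\le\|B\|$ and $TS=m^{-1}\tr(BA)\,I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:step}]
(i) Let $E\in\Ha_d$, $A:\ell_2^m\to E$, $B:E\to\ell_2^m$ and $BA=I$. We may assume that $E$ is an $\ell_\infty$-sum of members of $\Ha_{d-1}$. Put $r=\lceil n/m\rceil\le n$. Then $\ell_\infty^r(E)\in\Ha_d$.

Write $\ell_2^{rm}=\ell_2^r(\ell_2^m)$ and let $P_1,\dots,P_r$ be the coordinate maps onto $\ell_2^m$. For an orthogonal matrix $U$ of order $rm$ define operators between $\ell_2^{rm}$ and $\ell_\infty^r(E)$ by
$$S_Ux=(\sqrt r\,AP_jUx)_{j\le r},\qquad T_U(z_j)_{j\le r}=r^{-1/2}U^{-1}(Bz_1,\dots,Bz_r).$$
Then $T_US_U=I$ and $\|T_U\|\le\|B\|$. If $U$ is distributed according to the Haar measure and $|x|=1$, then $Ux$ has the same distribution as $g/|g|$, which is independent of $|g|$. So, by \eqref{eq:max},
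$$\begin{aligned}
\E\|S_Ux\|&\le\|A\|\sqrt r\,\frac{\E\max_j|P_jg|}{\E|g|}
\le\|A\|\Big(1+\sqrt{\frac{2\log r}m}\Big)\sqrt{1+\frac1{rm}}\\
&\le\|A\|\Big(1+3\sqrt{\frac{\log n}m}\Big).
\end{aligned}$$
The map $U\mapsto S_U$ is uniformly continuous. Hence, up to an arbitrarily small error which does not depend on $x$, the expectation can be replaced by a finite convex combination $\sum_sw_s\|S_{U_s}x\|$. The operators
$$Sx=(w_sS_{U_s}x)_s,\qquad T(z_s)_s=\sum_sT_{U_s}z_s$$
factor the identity of $\ell_2^{rm}$ through a finite $\ell_1$-sum of copies of $\ell_\infty^r(E)$, which is a member of $\Ha_{d+1}$. Since $\|T\|\le\|B\|$ and $rm\ge n$, the assertion follows.

(ii) Put $\delta=\sqrt{m/\log n}\le1$. Let $S,T$ factor the identity of $\ell_2^n$ through a member of $\Ha_{d+1}$. We may assume that this space is the $\ell_1$-sum of spaces $E_s\in\Ha_d$ and that $\|T\|=1$. Set $\lambda=\|S\|$, and let $S_s:\ell_2^n\to E_s$ and $T_s:E_s\to\ell_2^n$ be the components of $S$ and $T$. Then $\|T_s\|\le1$ and
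$$\sum_s\tr(T_sS_s)=n,\qquad\sum_s\ell(S_s)=\ell(S)\le\lambda\sqrt n.$$
So there is $s$ with $S_s\ne0$ and $\tr(T_sS_s)\ge\sqrt n\,\ell(S_s)/\lambda$. The operator $V=\sqrt n\,S_s/\ell(S_s)$ satisfies
$$\ell(V)=\sqrt n,\qquad\tr(T_sV)\ge n/\lambda.$$
Let $Q$ be the projection provided by Lemma~\ref{l:DR} for $V$, so that $\|VQ\|\le C\sqrt{n/\log n}$. The Hilbert-Schmidt norms of $T_sV$ and $I-Q$ are at most $2\sqrt n$ and $n^{1/4}$, respectively. Therefore
\begin{equation}\label{eq:tr}
\tr(T_sVQ)\ge n/\lambda-2n^{3/4}.
\end{equation}

Let $\Gamma:\ell_2^m\to\ell_2^n$ be a Gaussian matrix. We apply Lemma~\ref{l:trace} to $A=VQ\Gamma$ and $B=\Gamma^*T_s$ and take expectations. Since $\E\tr(BA)=m\tr(T_sVQ)$, the Cauchy-Schwarz inequality and \eqref{eq:chevet} give
$$\lambda_d(m)\tr(T_sVQ)\le\E\|VQ\Gamma\|\|\Gamma\|\le(\sqrt n+2C\delta\sqrt n)(\sqrt n+2\sqrt m)\le n(1+C'\delta).$$
Together with \eqref{eq:tr} and with $\lambda_d(m)\le\sqrt m$ this yields
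$$\lambda_d(m)/\lambda\le1+C'\delta+2\sqrt m\,n^{-1/4}\le1+C''\delta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eucl}]
The case $d=1$ is \eqref{eq:one}. Using \eqref{eq:one} and the two parts of Proposition~\ref{p:step}, with $m=\lceil\log n\rceil$ and $m=\lfloor\log n\rfloor$, respectively, we get
\begin{equation}\label{eq:two}
C^{-1}\sqrt{\log n}\le\lambda_2(n)\le C\sqrt{\log n},\qquad n\ge3.
\end{equation}

For real $x\ge1$ let $\lambda_d(x)$ mean $\lambda_d(\lceil x\rceil)$. Fix $n$ and put $x_k=\Log_kn$. If $x_{k+1}\ge16$, then $x_{k+1}=\log x_k$, and Proposition~\ref{p:step} gives for every $i\ge1$
$$\lambda_{i+1}(x_k^2)\le(1+Cx_{k+1}^{-1/2})\lambda_i(x_{k+1}^2),\qquad
\lambda_i(\sqrt{x_{k+1}})\le(1+Cx_{k+1}^{-1/4})\lambda_{i+1}(\sqrt{x_k}).$$
In this situation $x_k\ge2x_{k+1}$, so the products of these factors over all such $k$ are bounded by an absolute constant. Since $\sqrt{x_0}\le n\le x_0^2$, we conclude that
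\begin{equation}\label{eq:iter}
C^{-1}\lambda_i(\sqrt{x_j})\le\lambda_{i+j}(n)\le C\lambda_i(x_j^2)\qquad\mbox{whenever }i\ge1\mbox{ and }x_j\ge16.
\end{equation}

Let $d\ge2$. If $x_{d-2}\ge16$, the assertion follows from \eqref{eq:two} and from \eqref{eq:iter} with $i=2$ and $j=d-2$. If $x_{d-2}<16$, then $1\le x_{d-1}<3$ and we only have to bound $\lambda_d(n)$ by an absolute constant. For $n<16$ this is clear from \eqref{eq:one}. Otherwise let $j<d-2$ be the last index with $x_j\ge16$. Then $x_j<e^{16}$, and hence $\lambda_d(n)\le\lambda_{1+j}(n)\le C\lambda_1(e^{32})$.
\end{proof}

\begin{cor}\label{c:l2}
\begin{itemize}
\item[(i)] Let $(d_n)$ be a sequence of natural numbers. The sequence $(\lambda_{d_n}(n))$ is bounded if and only if the sequence $(\log^*n-d_n)$ is bounded from above.
\item[(ii)] The space $Z_{1,\infty}$ contains a complemented copy of $\ell_2$.
\end{itemize}
\end{cor}

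\begin{proof}
The assertion (i) is immediate from Theorem~\ref{t:eucl}. It provides Hanner spaces $E_n$ and uniformly bounded operators $S_n:\ell_2^n\to E_n$, $T_n:E_n\to\ell_2^n$ with $T_nS_n=I$. Define operators between $\ell_2$ and $\big(\bigoplus_nE_n\big)_{\ell_\infty}$ by letting $Sx=(S_n(x_1,\dots,x_n))_n$ and letting $T(z_n)_n$ be the weak limit of $(T_nz_n)$ along a free ultrafilter. Then $TS=I$, and (ii) follows by Lemma~\ref{l:univ}.
\end{proof}

As we mentioned in the introduction, the assertion (ii) can also be derived from \cite{FLM}.

\section{A separable example}\label{s:example}

We now put the preceding results together. The outcome is a space with the 3.2 intersection property which has neither of the two classical properties common to $L^1$ spaces and their preduals.

\begin{example}\label{ex:sep}
There is a separable Banach lattice $X$ such that
\begin{itemize}
\item[(i)] $X$ has the 3.2 intersection property,
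\item[(ii)] $X$ fails the compact approximation property, and so it has no Schauder basis,
\item[(iii)] $X$ contains a complemented copy of $\ell_2$, and so it fails the Dunford-Pettis property,
\item[(iv)] all the duals of $X$ have the 3.2 intersection property and fail the approximation property.
\end{itemize}
\end{example}

\begin{proof}
We work in $Z=Z_{1,\infty}$. Let $X_1$ be the closed sublattice generated by the space $X_0$ from Theorem~\ref{t:main} and by a complemented copy of $\ell_2$ from Corollary~\ref{c:l2}. Suppose that a separable closed sublattice $X_k$ has been constructed. Choose a countable dense subset of $X_k$ and, for each triple of its points, one median in $Z$. Let $X_{k+1}$ be the closed sublattice generated by $X_k$ and these medians. Finally, let $X$ be the closure of $\bigcup_kX_k$. It is a separable Banach lattice.

Each triple in $X$ can be approximated by triples which have a median in $X$. The defect depends continuously on the triple, uniformly in the point at which it is evaluated. So $X$ satisfies the condition (iii) of Lemma~\ref{l:median}, and this proves (i). The assertion (ii) holds by Theorem~\ref{t:main}. The projection of $Z$ onto the copy of $\ell_2$ restricts to $X$, which gives (iii). The 3.2 intersection property passes to the dual by \cite{Lima}, and the approximation property passes from the dual to the space by \cite[Theorem 1.e.7]{LT1}. This gives (iv).
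\end{proof}

The approximation property is preserved by $\ell_1$-sums and $c_0$-sums, by the operations $E\mapsto L^1(\mu,E)$ and $E\mapsto C(K,E)$, by passing to complemented subspaces, and by taking the closure of an increasing union of uniformly complemented subspaces. So the space $X$ cannot be reached from $L^1$ spaces and their preduals by any iteration of these operations, not even up to isomorphism.

\section{Open problems}

The results above exclude the most natural descriptions of spaces with the 3.2 intersection property. Some weaker ones remain possible.

\begin{question}\label{q:ultra}
Let $X$ have the 3.2 intersection property. Is $X^{**}$ isometric to a $1$-complemented subspace of an ultraproduct of Hanner spaces?
\end{question}

The converse is true, because the 3.2 intersection property passes to ultraproducts, to $1$-complemented subspaces and from $X^{**}$ to $X$. A positive answer would therefore be a characterization. We do not even know whether the bidual of such a space must be complemented in a Banach lattice.

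\begin{question}
Is each separable space with the 3.2 intersection property the closure of an increasing union of Hanner subspaces, if these are not required to be complemented?
\end{question}

Example~\ref{ex:sep} shows only that the subspaces cannot always be uniformly complemented. For preduals of $L^1$ spaces the distinction does not arise, since $\ell_\infty^k$ is $1$-complemented in every space containing it.

\begin{question}
Let $1<r<\infty$, $r\ne2$. Are the spaces $\ell_r^n$ uniformly complemented in Hanner spaces?
\end{question}

The proof of Proposition~\ref{p:step}(i) depends on the invariance of the Euclidean norm under rotations, so it says nothing about other exponents. If the answer is negative and Question~\ref{q:ultra} has a positive answer, then $\ell_1$, $\ell_2$ and $\ell_\infty$ are the only spaces $\ell_r$ which can be complemented in a space with the 3.2 intersection property.

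\end{document}
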